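\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\vep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Rt}{\operatorname{Re}}
\newcommand{\It}{\operatorname{Im}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{\bf Convergence of B\'erenger's PML method for time-domain electromagnetic
scattering problems in inhomogeneous and dispersive backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

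\begin{abstract}
We study B\'erenger's perfectly matched layer (PML) on a box for the three-dimensional
time-domain Maxwell equations when dielectric waveguides, substrates, conductors and
dispersive materials extend through the layer. Such media may carry backward waves, which are
known to make the PML exponentially unstable. We prove that the method nevertheless converges
exponentially on every bounded time interval. For a layer of thickness $d$ and integrated
absorption $b$, the error in the energy norm up to time $T$ is at most
$\exp(-(4-o(1))db/(c^2T))$ as $b\to\infty$, where $c$ bounds the wave speed outside the box.
The constant $4$ is optimal. The cross-sections may have jumps, corners and junctions, and
the source need only be square integrable. The main step is to show that the growth rate of
the PML is sublinear in the absorption. It rests on the absence of backward waves in the
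layered and wedge-shaped media obtained by magnifying a cross-section at a point.
\end{abstract}

\section{Introduction}

We consider the scattering of electromagnetic waves by an unbounded structure, described by
\begin{equation}\label{maxwell}
\begin{cases}
\vep\pa_tE-\na\times H+\mathcal G_1(E,H)=-J&\text{in }D\times(0,T),\\
\mu\pa_tH+\na\times E+\mathcal G_2(E,H)=0&\text{in }D\times(0,T),\\
n\times E=0&\text{on }\pa D\times(0,T),\\
E(\cdot,0)=H(\cdot,0)=0&\text{in }D.
\end{cases}
\end{equation}
The open set $D\subset\R^3$ is the complement of the perfect conductors, and $\vep,\mu$ are the
instantaneous permittivity and permeability. The convolution operators $\mathcal G_1,\mathcal G_2$
account for conduction and dispersion. The current $J$ is supported in a box $B_1$, in which
the field is sought. Outside $B_1$ the structure is continued along the normals to the faces.
This is the usual setting in computational photonics and microwave engineering, where
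fibres, strips, cables and substrates leave the box through its faces.

Wei, Yang and Zhang \cite{WYZ20,WYZ21} proved exponential convergence of spherical and
uniaxial layers for \eqref{maxwell} with a bounded obstacle and constant coefficients, and
proposed layered and inhomogeneous media as further problems. Their layers, like that of
\cite{CLW}, use a real stretching which does not depend on the frequency. The layer used in
practice is B\'erenger's \cite{Ber,CW,Ged}. It replaces $\pa_j$ by $(1+\sigma_j/s)^{-1}\pa_j$,
where $s$ is the Laplace variable and $\sigma_j\ge0$ is the absorption. The obstruction to a
general theory for this layer is well known: it amplifies \emph{backward waves}, whose phase
and group velocities have opposite normal components \cite{BFJ}. Such waves occur in
inhomogeneous waveguides made of ordinary isotropic dielectrics \cite{Loh}, in negative index
materials \cite{BJV} and in cold plasmas \cite{BJK}. In these media B\'erenger's layer is
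unstable and is generally regarded as unusable.

In this paper we show that this instability does not prevent convergence. Let the layer have
thickness $d$, let $b$ be the integral of the absorption across it, and let $c$ bound
$(\vep\mu)^{-1/2}$ outside $B_1$. For every $T>0$ and $\delta>0$, the solution $(E^p,H^p)$ of the
truncated PML problem satisfies
\begin{equation}\label{main}
\max_{0\le t\le T}\|(E-E^p,H-H^p)(t)\|_{L^2(D\cap B_1)}
\le\exp\Big(-(1-\delta)\frac{4db}{c^2T}\Big)\|J\|_{L^2(0,T;L^2)}
\end{equation}
once $b$ is large enough (Theorem \ref{thm:conv}). The medium in $B_1$ is arbitrary. Outside
$B_1$ we require $\vep,\mu$ to be scalar and the cross-sections to be regular in a sense
that allows jumps, corners and junctions. No sign, symmetry or spatial regularity is required
of the dispersive terms. The exponent in \eqref{main} cannot be improved
(Theorem \ref{thm:sharp}).

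The reason for \eqref{main} is that, for an absorption of size $\sigma_0$, the growth rate of
the PML is $o(\sigma_0)$ (Theorem \ref{thm:stab}), whereas the attenuation exponent is
proportional to $\sigma_0$. To prove this we treat $1/\sigma_0$ as a semiclassical parameter.
On the length scale $1/\sigma_0$ dispersion is negligible, and the cross-section is close to a
layered medium or to a union of homogeneous sectors. We show that these model media carry
no backward or complex modes. For sectors the modes are not explicit, and we use
invariance under dilations instead.

For time-harmonic Maxwell problems, exponential convergence is known for spherical layers
\cite{BW}, Cartesian layers \cite{BP} and two-layer media \cite{CZ}; see \cite{AGS} for recent
high-frequency results on the Helmholtz equation. In the time domain, well-posedness is
studied in \cite{BJ} and, for the three-dimensional Maxwell system on a box, in \cite{HR}.
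Time-domain error estimates for B\'erenger's stretching have been obtained for the
two-dimensional wave equation \cite{DJ,ChW,BV} and for the wave equation in waveguides
\cite{BK}. Two-dimensional homogeneous dispersive waveguides are treated in \cite{BKW},
with a stretching adapted to the dispersion law. These estimates use explicit Green's functions or
modes of a homogeneous exterior. We know of no earlier time-domain convergence theorem for
B\'erenger's layer with general inhomogeneous cross-sections, or in the presence of backward waves.

Several of our tools have precedents. An exponent of the form $db/T$ appears in \cite{DJ,BK},
and inequalities like \eqref{product} are used in \cite{BK}. The identity \eqref{stress} is a
form of the relation between phase and group velocity in \cite{Loh}. Analytic continuation
from real $s$ is used in \cite{HR}. Comparison with an infinite layer and reflection at the
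outer wall are standard \cite{BP,AGS}. The exponential weights, the localization and the
virial argument are adapted from the theory of Schr\"odinger operators \cite{Ag,CFKS}.

Section \ref{sec:spaces} fixes the notation. Section \ref{sec:scat} states the assumptions,
solves the scattering problem and establishes the properties of the model media.
Section \ref{sec:pml} introduces the PML and proves the stability and error estimates, and
Section \ref{sec:concl} contains concluding remarks.

\section{Functional spaces}\label{sec:spaces}

We write $u=(E,H)$, and denote the $L^2$ inner product and norm by $(\cdot,\cdot)$ and
$\|\cdot\|$. For an open set $O\subset\R^3$, let $H_0(\curl,O)$ be the closure of $C_c^\infty(O)^3$
in $H(\curl,O)$. The operator
\[
\A u=(-\na\times H,\ \na\times E)=\sum_{j=1}^3A_j\pa_ju,\qquad
u\in V(O):=H_0(\curl,O)\times H(\curl,O),
\]
is skew-adjoint in $L^2(O)^6$. Here $A_ju=(-e_j\times H,e_j\times E)$ defines a real symmetric
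matrix. A $3\times3$ matrix acts on $u$ by acting on $E$ and on $H$. With
$\Theta_j=I-2e_je_j^\top$ we have
\begin{equation}\label{alg}
A_ju\cdot\bar u=2\Rt(E\times\bar H)_j,\qquad \Theta_jA_j=A_j,\qquad
\Theta_jA_k=-A_k\Theta_j\quad(k\ne j).
\end{equation}

Let $\Phi:O\to O'$ be an orientation preserving, locally bi-Lipschitz homeomorphism such that
$D\Phi$ and $(D\Phi)^{-1}$ are bounded. Then $v\mapsto u=D\Phi^\top v\circ\Phi$ is an isomorphism
from $V(O')$ onto $V(O)$. For any bounded matrix function $N$,
\begin{equation}\label{pull}
(N+\A)u=(\det D\Phi)\,D\Phi^{-1}\big[(\widetilde N+\A)v\big]\circ\Phi,\qquad
\widetilde N\circ\Phi=\frac{D\Phi\,N\,D\Phi^\top}{\det D\Phi}.
\end{equation}

On a bounded Lipschitz domain $O$, the spaces $H_0(\curl)\cap H(\operatorname{div})$ and
$H(\curl)\cap H_0(\operatorname{div})$ embed compactly in $L^2$ \cite{Weck,Pic}. Hence, if $\Pi$ is the
orthogonal projection onto $\ker\A$,
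\begin{equation}\label{compact}
I-\Pi:V(O)\to L^2(O)^6\quad\text{is compact.}
\end{equation}
Property \eqref{compact} is preserved by the above changes of variables, since they preserve
$\ker\A$. In particular it holds on the product of an interval and a circular sector of any
opening up to and including $2\pi$, as one sees by halving the angle.

Suppose that $O$ is invariant under translations in $x_j$ for $j\in\J\subset\{1,2,3\}$. The Fourier
transform in these variables turns $\A$ into the skew-adjoint operators
\[
\A_\xi=\sum_{j\in\J}i\xi_jA_j+\A_\perp,\qquad \A_\perp=\sum_{j\notin\J}A_j\pa_j,
\]
on the cross-section. Their domain does not depend on $\xi$. For $\J=\{1\}$ it is given by
$E_1\in H^1_0$, $(E_2,E_3)\in H_0(\curl)$, $H_1\in H^1$ and $(H_2,H_3)\in H(\curl)$. For
$\J=\{1,2\}$ it is given by $E_1,E_2\in H^1_0$ and $H_1,H_2\in H^1$. For $\J=\{1,2,3\}$ it is $\C^6$.
All estimates for an operator are understood on its domain.

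Finally, $\check u(s)=\int_0^\infty e^{-st}u(t)\,dt$ is the Laplace transform, and
$\|u\|_\eta$ is the norm of $e^{-\eta t}u$ in $L^2(0,\infty;L^2)$.

\section{The well-posedness of the scattering problem and the model media}\label{sec:scat}

Let $B_1=\{x:|x_j|<l_j,\ j=1,2,3\}$, $\Om_1=D\cap B_1$ and $M=\diag(\vep,\mu)$. Let $G(x,s)$ be the
Laplace symbol of $(\mathcal G_1,\mathcal G_2)$, and put $f=(-J,0)$. Then \eqref{maxwell} reads
\begin{equation}\label{lap}
(sM+G(s)+\A)\check u=\check f,\qquad \check u\in V(D).
\end{equation}
We allow all six components of $f$ to be nonzero. Fix $m\ge1$ and $c>0$. The following
assumptions are in force throughout.

\begin{itemize}
\item[(A1)] $\vep$ and $\mu$ are measurable, real symmetric matrices with $m^{-1}\le\vep,\mu\le m$.
The map $s\mapsto G(\cdot,s)\in L^\infty(D;\C^{6\times6})$ is bounded and holomorphic in some right half-plane.
\item[(A2)] In each of the six half-spaces $\{\pm x_j>l_j\}$, the set $D$ is a cylinder in the
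direction $e_j$, with an open cross-section $S\subset\R^2$. There $\vep,\mu,G$ do not depend on $x_j$,
and $\vep,\mu$ are scalars with $\vep\mu\ge c^{-2}$.
\item[(A3)] Each of the six cross-sections $(S,\vep,\mu)$ is regular in the following sense.
\end{itemize}

A \emph{model cross-section} is a triple $(S_0,\vep_0,\mu_0)$, with scalar coefficients satisfying
$m^{-1}\le\vep_0,\mu_0\le m$ and $\vep_0\mu_0\ge c^{-2}$, of one of two kinds.
\begin{itemize}
\item \emph{Layered}: after a rotation, $S_0=\R\times I$ with $I\subset\R$ open, and $\vep_0,\mu_0$ are
measurable functions of the second variable.
\item \emph{Sectorial}: finitely many rays from the origin divide the plane into sectors, on each of
which $\vep_0,\mu_0$ are constant. The set $S_0$ is the plane with some, possibly none, of the closed
rays and closed sectors removed.
\end{itemize}
We call $(S,\vep,\mu)$ \emph{regular} if for each $y^0\in\R^2$ there are a model cross-section and a $C^1$
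diffeomorphism $\Phi$ of a neighbourhood $U$ of $y^0$ such that $\Phi(y^0)=0$, $D\Phi(y^0)=I$,
$\Phi(S\cap U)=S_0\cap\Phi(U)$, and
\[
\operatorname*{ess\,sup}_{y\in S,\ |y-y^0|<r}\big(|\vep-\vep_0\circ\Phi|+|\mu-\mu_0\circ\Phi|\big)\to0
\qquad\text{as }r\to0.
\]

Every layered cross-section is regular. So is every cross-section cut into cells by a locally
finite family of $C^1$ arcs meeting at nonzero angles, if each cell is a conductor or carries
uniformly continuous coefficients. The arcs themselves may be conducting. This includes
fibres, rib and strip waveguides, coaxial cables and microstrips. The condition on $G$ holds
for conductivities, for the Debye, Drude and Lorentz laws, and for magnetized cold plasmas.

The first lemma, with $K=G$, gives the well-posedness of \eqref{lap}.

\begin{lemma}\label{lem:wp}
Let $O\subset D$ be open, and let $K(s)$ be a bounded holomorphic family of operators on $L^2(O)^6$
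in a right half-plane. For large $\eta$, the operator $sM+K(s)+\A$ has a bounded holomorphic
inverse in $\Rt s\ge\eta$. Thus, if $\|f\|_\eta<\infty$, the equation $(sM+K(s)+\A)\check u=\check f$
has a unique solution with $\|u\|_\eta<\infty$. It is continuous in time and depends causally on $f$.
Moreover, for any $\eta>0$,
\begin{equation}\label{duhamel}
(sM+\A)\check u=\check F\quad\Longrightarrow\quad\|u(t)\|\le C\eta^{-1/2}e^{\eta t}\|F\|_\eta .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Rt((sM+K+\A)u,u)\ge(m^{-1}\Rt s-\|K\|)\|u\|^2$, and the same holds for the adjoint.
This gives the inverse, and the Paley--Wiener theorem gives the causal solution. The operator
$-M^{-1}\A$ generates a group that preserves $(Mu,u)$. Duhamel's formula therefore yields
continuity in time and \eqref{duhamel}.
\end{proof}

The rest of this section concerns \emph{model media} in $\R^3$, for which $G=0$. Up to a rotation,
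they are of three types, each with a set $\J$ of invariant directions: a sectorial cross-section
times the $x_1$-axis, with $\J=\{1\}$; a medium layered in $x_3$, with $\J=\{1,2\}$; and a homogeneous
medium, with $\J=\{1,2,3\}$. In a model medium, \eqref{alg} gives
\begin{equation}\label{speed}
|(A_ju,u)|\le c\,(Mu,u).
\end{equation}
Fields with the dependence $\exp(st-\sum_{j\in\J}\kappa_jx_j)$ are governed by
\[
L(s,\kappa)=sM-\sum_{j\in\J}\kappa_jA_j+\A_\perp,\qquad\kappa\in\C^{\J}.
\]
We call $(s,\kappa)$ \emph{admissible} if
\begin{equation}\label{adm}
\Rt s>0\qquad\text{and}\qquad c^2\sum_{j\in\J}\Rt\kappa_j\,\Rt(\kappa_j/s)<\Rt s .
\end{equation}
A mode that decays in the direction $x_1$ and is amplified by the PML has
$\Rt\kappa_1>0>\Rt(\kappa_1/s)$. Our first aim is to exclude modes in the whole admissible region.
We begin with large real wavenumbers.

\begin{lemma}\label{lem:large}
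Let $N=N_0+\sum_{j\in\J}p_jA_j$ with $p_j\in\C$. Suppose that $\|N\|\le K$ and
$|(N_0u,u)|\ge K^{-1}\|u\|^2$ for all $u$, where $K\ge1$. Then
$\|u\|\le3K\|(N+\A_\xi)u\|$ whenever $|\xi|\ge4K^3$.
\end{lemma}

\begin{proof}
Regard $\xi$ as a vector in $\R^3$, and let $\na$ have the components $i\xi_j$ for $j\in\J$. The identity
\[
i|\xi|^2E=\na(\xi\cdot E)-\xi\times(\na\times E)
\]
and its analogue for $H$ give $u=k+r$. Here $k=(\na\phi,\na\psi)\in\ker\A_\xi$ with
$\phi\in H^1_0$ and $\psi\in H^1$, and $\|r\|\le|\xi|^{-1}\|\A_\xi u\|$. Since
$A_jk=-\A_\xi(\phi e_j,\psi e_j)$, we have $(A_jk,k)=0$. Thus $F=(N+\A_\xi)u$ satisfies
$(F,k)=(N_0k,k)+(Nr,k)$, and so $\|k\|\le K\|F\|+K^2\|r\|$. It follows that
\[
\|u\|\le K\|F\|+2K^2|\xi|^{-1}(\|F\|+K\|u\|),
\]
which implies the assertion.
\end{proof}

\begin{lemma}\label{lem:layer}
In a layered or homogeneous model medium, $\|u\|\le C\|L(s,\kappa)u\|$ for every admissible
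$(s,\kappa)$. The constant depends only on $s,\kappa,m,c$.
\end{lemma}

\begin{proof}
Put $\lambda=\sum_j\kappa_j^2$ and $\Sigma=\{as^2+k:c^{-2}\le a\le m^2,\ k\ge0\}$. If
$\lambda=as^2+k\in\Sigma$, then $|\kappa|^2\ge a|s|^2-k$, and therefore
\begin{equation}\label{product}
2\sum_j\Rt\kappa_j\,\Rt(\kappa_j/s)=\Rt(\lambda/s)+|\kappa|^2\Rt(1/s)\ge2a\Rt s .
\end{equation}
This contradicts \eqref{adm}. Hence $\lambda$ has positive distance from the closed set $\Sigma$.
In a homogeneous medium, $Lu=0$ implies $(s^2\vep\mu-\lambda)u=0$, so the matrix $L$ is invertible.

In a layered medium let $Lu=F$, $w=\kappa_1E_2-\kappa_2E_1\in H^1_0(I)$ and
$v=\kappa_1H_1+\kappa_2H_2\in H^1(I)$. The equations give
\[
s\mu H_3-w=F_1,\qquad s\mu v-w'=F_2,\qquad s\vep w-v'-\lambda H_3=F_3,
\]
where the $F_i$ are linear combinations of the components of $F$. Multiply the last equation by
$s\bar w$, integrate by parts and use the first two. We obtain
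\[
|\mathfrak a(w)|\le C\|F\|\|w\|_{H^1},\qquad
\mathfrak a(w):=\int_I\mu^{-1}\big(|w'|^2+(s^2\vep\mu-\lambda)|w|^2\big)\,dx_3 .
\]
If $w\neq0$, then $\mathfrak a(w)/\|\mu^{-1/2}w\|^2\in\Sigma-\lambda$. So $\|w\|^2\le C|\mathfrak a(w)|$,
and then $\|w\|_{H^1}^2\le C|\mathfrak a(w)|$. Consequently $\|H_3\|\le C\|F\|$.

The substitution $(E,H,\vep,\mu)\to(H,-E,\mu,\vep)$ gives $\|E_3\|\le C\|F\|$ in the same way; the
integration by parts is now justified by $v\in H^1_0(I)$. Finally, by \eqref{alg},
\[
\Rt s\,(Mu,u)=\Rt(F,u)+\sum_{j=1}^2\Rt\kappa_j\,(A_ju,u)
\le C\big(\|F\|+\|E_3\|+\|H_3\|\big)\|u\|.\qedhere
\]
\end{proof}

An estimate $\|u\|\le C\|Lu\|$ survives small changes of $(s,\kappa)$, so the constant may be taken
uniform on compact sets of admissible pairs. A layered medium can also be regarded as invariant
in $x_1$ only, with $\J=\{1\}$. The estimate of Lemma \ref{lem:layer} remains true in this form.
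Indeed, take the Fourier transform in $x_2$ and put $\kappa_2=-i\xi_2$. Then use
Lemma \ref{lem:layer} for bounded $\xi_2$, and Lemma \ref{lem:large} with $N=sM-\kappa_1A_1$ for large $\xi_2$.

For a sectorial cross-section $S_0$, fix real smooth functions $\chi_1,\dots,\chi_N$ of $y=(x_2,x_3)$
as follows. They vanish near the origin. For $|y|\ge1$ they are homogeneous of degree zero and
satisfy $\sum\chi_k^2=1$. Each is supported in a narrow sector in which the cross-section
coincides with a layered one.

\begin{lemma}\label{lem:split}
Consider a sectorial medium and $L=L(s,\kappa)$ with $s\ne0$. If $u_n$ is bounded in $L^2$ and
$Lu_n\to0$, then along a subsequence $u_n=u+w_n$, where
\[
Lu=0,\qquad w_n\rightharpoonup0,\qquad w_n\to0\text{ in $L^2$ on bounded sets},\qquad L(\chi_kw_n)\to0 .
\]
\end{lemma}

\begin{proof}
Let $u$ be a weak limit of $u_n$. Then $Lu=0$ and $Lw_n\to0$. The fields $U_n=e^{-\kappa x_1}w_n$
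satisfy $(sM+\A)U_n\to0$ in $L^2$ on bounded subsets of $\R\times S_0$. Take
$\chi,\tilde\chi\in C_c^\infty(\R^3)$ with $\chi\ge0$ and $\tilde\chi=1$ near the support of $\chi$.
Let $O=(-R,R)\times(S_0\cap\{|y|<R\})$ with $R$ large. Then \eqref{compact} holds on $O$, and
$\chi U_n$ and $\tilde\chi U_n$ tend weakly to zero in $V(O)$. The range of $\A$ is orthogonal to
its kernel, so
\[
s(MU_n,\chi U_n)=-\big(\A(\tilde\chi U_n),(I-\Pi)(\chi U_n)\big)+o(1)\to0 .
\]
Thus $w_n\to0$ on bounded sets. The last assertion follows because $\na\chi_k$ is bounded and tends
to zero at infinity.
\end{proof}

\begin{lemma}\label{lem:sector}
In every model medium, $\|u\|\le C\|L(s,\kappa)u\|$, uniformly on compact sets of admissible pairs.
\end{lemma}

\begin{proof}
Only the sectorial case remains, and it suffices to treat one admissible pair. In
Lemma \ref{lem:split}, the estimate for layered media gives $\chi_kw_n\to0$ for all $k$, so
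$w_n\to0$. Hence every bounded sequence with $Lu_n\to0$ has a convergent subsequence. This means
that $L(s,\kappa)$ has closed range and finite-dimensional kernel at every admissible pair.

Fix such a pair and put $k=\kappa/s$. The set
\[
\mathcal C=\{z\in\C:\ \Rt z>0,\ c^2\Rt(kz)\Rt k<\Rt z\}
\]
is an open convex cone containing $s$, and $L(z,kz)$ is a holomorphic family of semi-Fredholm
operators on $\mathcal C$. The family is invertible at some point. If $k$ is not real, choose $z$
with $\Rt z>0$ and $\Rt(kz)=0$; then $L(z,kz)$ is the sum of $zM$ and a skew-adjoint operator.
If $k$ is real, then $c|k|<1$, and $L(s,ks)$ and its adjoint are strictly accretive by \eqref{speed}.

The index is locally constant \cite[Ch.~IV]{Kato}, so it is zero on $\mathcal C$. By the analytic
Fredholm theorem \cite[Ch.~XI]{GGK}, the set $Z$ of points at which $L(z,kz)$ has a nontrivial kernel
is discrete in $\mathcal C$. But the medium is invariant under dilations. If $L(z,kz)u=0$ and
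$u_t(y)=u(ty)$, then $L(tz,ktz)u_t=0$ for all $t>0$. Thus $Z$ is a union of rays, and it must be empty.
\end{proof}

The bound of Lemma \ref{lem:sector} gives no information as $s$ approaches the imaginary axis.
There we use the next lemma, which says that approximate real modes are forward waves.

\begin{lemma}\label{lem:forward}
In a model medium let $j\in\J$ and $a,q\in\R$, and put
\[
W=a^2M\Theta_j-aqA_j+\tfrac14c^2q^2M .
\]
For every $\delta>0$ there is $C_\delta$ such that, for all real $h\ne0$ and all three-dimensional fields $u$,
\begin{equation}\label{forward}
(Wu,u)\ge-\delta\|u\|^2-C_\delta\|(iM+h\A)u\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $j=1$, and regard a homogeneous medium as layered. Complex conjugation and a
dilation reduce the problem to $h=1$, provided that the constant for layered media does not depend on
the profile. After a Fourier transform it suffices to prove \eqref{forward} with $L(i,i\xi)$ in
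place of $iM+h\A$, uniformly in real $\xi$.

If this fails, there are $\xi^n$ and $u_n$ with
\[
(Mu_n,u_n)=1,\qquad L(i,i\xi^n)u_n\to0,\qquad (Wu_n,u_n)\le-\delta/m .
\]
In the layered case the profile may depend on $n$. By Lemma \ref{lem:large}, $\xi^n$ is bounded.
Passing to a subsequence, we may replace $\xi^n$ by its limit $\xi$. Write $L=L(i,i\xi)$; this
operator is skew-adjoint. We may also assume that $\nu_k=\lim(A_ku_n,u_n)$ exists for $k\in\J$.

For $k\in\J$, the matrix $\Theta_k$ preserves the domain of $L$, and \eqref{alg} gives
\begin{equation}\label{stress}
\It(Lu,\Theta_ku)=(M\Theta_ku,u)-\xi_k(A_ku,u).
\end{equation}
Hence $(Wu_n,u_n)\to a^2\xi_1\nu_1-aq\nu_1+c^2q^2/4$. This limit is at least
$(a\nu_1/c-cq/2)^2\ge0$ if
\begin{equation}\label{goal}
c^2\xi_1\nu_1\ge\nu_1^2 .
\end{equation}

\emph{Layered media.} We claim that $(\nu_1,\nu_2)=\vartheta\xi$ with $0\le\vartheta\le c^2$. This implies
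\eqref{goal} and gives the contradiction. The claim is invariant under rotations about $e_3$, so let
$\xi=(|\xi|,0)$. Omitting the index $n$, we read from $Lu_n\to0$ that
\[
\mu H_3-|\xi|E_2\to0,\qquad\vep E_3+|\xi|H_2\to0\qquad\text{in }L^2 .
\]
If $\xi=0$, then $\nu_1=\nu_2=0$ by \eqref{alg}. Otherwise $\nu_1=\vartheta|\xi|$, where
\[
\vartheta=2\lim\int_I\big(\mu^{-1}|E_2|^2+\vep^{-1}|H_2|^2\big)
\le2c^2\lim\int_I\big(\vep|E_2|^2+\mu|H_2|^2\big)=c^2 .
\]
The last equality is \eqref{stress} with $k=2$. Next let $\mathcal Ru=(e_3\times E,e_3\times H)$. This
matrix preserves the domain of $L$, commutes with $M$ and $A_3$, and satisfies $[\mathcal R,A_1]=A_2$. Thus
\[
-i|\xi|(A_2u_n,u_n)=([\mathcal R,L]u_n,u_n)=(\mathcal RLu_n,u_n)+(\mathcal Ru_n,Lu_n)\to0,
\]
and $\nu_2=0$. This proves the lemma for layered media.

\emph{Sectorial media.} Write $u_n=u+w_n$ as in Lemma \ref{lem:split}. Then
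\[
(Wu_n,u_n)=(Wu,u)+\sum_k(W\chi_kw_n,\chi_kw_n)+o(1).
\]
By the layered case, integrated over $\xi_2$, each term of the sum has nonnegative lower limit.
It remains to show that $(Wu,u)\ge0$ when $Lu=0$ and $(Mu,u)=1$. The dilate $u_t(y)=u(ty)$ satisfies
$Lu_t=i(1-t)(M-\xi_1A_1)u_t$. Since $(Lu_t,u)=-(u_t,Lu)=0$, we have
$((M-\xi_1A_1)u_t,u)=0$ for $t\ne1$. Letting $t\to1$ gives $\xi_1(A_1u,u)=1$. By \eqref{speed},
the constant sequence $u$ therefore satisfies \eqref{goal}, and $(Wu,u)\ge0$.
\end{proof}

\section{The uniaxial PML method}\label{sec:pml}

\subsection{The PML equation in Cartesian coordinates}

Fix $d>0$, and let $B_2=\{x:|x_j|<l_j+d,\ j=1,2,3\}$ and $\Om_2=D\cap B_2$. An \emph{absorption profile} is a
bounded measurable function $\sigma\ge0$ on $\R$ that vanishes on $(-\infty,0]$. Put
\[
b=\int_0^d\sigma(r)\,dr,\qquad\sigma_j(x_j)=\sigma(|x_j|-l_j),\qquad\alpha_j=1+\frac{\sigma_j}{s},
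\]
and let $\B=\diag(\alpha_1,\alpha_2,\alpha_3)$, $\alpha=\det\B$ and $\Lambda=\alpha\B^{-2}$. The PML operator is
\begin{equation}\label{P}
P(s)=\alpha\B^{-1}(sM+G(s))\B^{-1}+\A=sM\Lambda+\alpha\B^{-1}G(s)\B^{-1}+\A .
\end{equation}
The two expressions agree because $\B=I$ in $B_1$ and $\vep,\mu$ are scalar outside $B_1$. The
\emph{truncated PML problem} is
\begin{equation}\label{trunc}
P(s)\check u^p=\check f,\qquad\check u^p\in V(\Om_2),
\end{equation}
so the outer wall is perfectly conducting. We denote by $u^\infty$ the solution of the same
equation in $V(D)$.

The first diagonal entry of $s\Lambda$ is
\begin{equation}\label{entry}
s+\sigma_2+\sigma_3-\sigma_1+\frac{(\sigma_2-\sigma_1)(\sigma_3-\sigma_1)}{s+\sigma_1},
\end{equation}
and the others follow by cyclic permutation. For $G=0$, problem \eqref{trunc} is thus the usual
time-domain uniaxial PML, with one auxiliary ordinary differential equation for each field component.
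By \eqref{entry}, $P(s)$ has the form required in Lemma \ref{lem:wp}. Hence $u^p$ and $u^\infty$ exist
and are unique for every profile.

\begin{lemma}\label{lem:match}
Let $f$ be supported in $\Om_1$, and let $u$ solve \eqref{lap}. Then $u^\infty=u$ in $\Om_1$. The
restriction of $u^p$ to $\Om_1$ depends on the profile only through $b$.
\end{lemma}

\begin{proof}
Let $s$ be real and large. The map $\Phi_j(x)=\int_0^{x_j}\alpha_j$ is bi-Lipschitz, is the identity
on $B_1$, and has $D\Phi=\B$. By (A2) it preserves $D$, $M$ and $G$. It maps $\Om_2$ onto
\begin{equation}\label{bigbox}
D\cap\{x:|x_j|<l_j+d+b/s,\ j=1,2,3\}.
\end{equation}
By \eqref{pull}, it transforms $P(s)$ on $D$, or on $\Om_2$, into $sM+G(s)+\A$ on $D$, or on
\eqref{bigbox}. Both assertions therefore hold for the Laplace transforms at large real $s$. They extend
to a half-plane by holomorphy.
\end{proof}

\subsection{Well-posedness and stability of the truncated PML problem}

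In this subsection $\sigma=\sigma_0\rho$. The shape $\rho\ge0$ is a fixed continuous function that vanishes
on $(-\infty,0]$ and is constant on $[d,\infty)$. The usual polynomial profiles are of this form. We write
\[
h=1/\sigma_0,\qquad\zeta=hs,\qquad\rho_j(x_j)=\rho(|x_j|-l_j),\qquad\text{so that}\quad\alpha_j=1+\rho_j/\zeta .
\]
Fix $\gamma>0$. A real function $\varphi\in C^1(\R^3)$ is called a \emph{$\gamma$-weight} if
\begin{equation}\label{weight}
\pa_j\varphi=\sqrt{\rho_j}\,q_j,\qquad q\in C_c(B_2;\R^3),\qquad
\gamma_0:=\tfrac14c^2\max|q|^2<\gamma .
\end{equation}
Such a function is bounded. For $\Rt\zeta\ge\gamma$ the matrices $\B^{\pm1}$ are uniformly bounded. Hence, for small $h$,
\begin{equation}\label{Q}
he^{\varphi/h}P(s)e^{-\varphi/h}=Q+O(h),\qquad
Q=N+h\A,\qquad N=\zeta M\Lambda-\sum_j\sqrt{\rho_j}\,q_jA_j .
\end{equation}
The remainder is a bounded operator, and it contains the whole contribution of $G$. By \eqref{entry},
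\begin{equation}\label{high}
N=\zeta M+K+O(|\zeta|^{-1}),\qquad K=\sum_j\big(\rho_jM\Theta_j-\sqrt{\rho_j}\,q_jA_j\big).
\end{equation}
We first estimate $Q$ with frozen coefficients.

\begin{lemma}\label{lem:frozen}
Define $Q$ in a model medium by \eqref{Q}, with constants $\rho_j\ge0$ and $q_j$ such that $\rho_j=0$ for
$j\notin\J$ and $c^2|q|^2<4\gamma$. For every $R$ there is $C$ such that $\|u\|\le C\|Qu\|$ whenever
$\Rt\zeta\ge\gamma$, $|\zeta|\le R$ and $h>0$.
\end{lemma}

\begin{proof}
A dilation reduces the problem to $h=1$. It preserves sectorial and homogeneous media, and the
constants for layered media do not depend on the profile. After a Fourier transform we must estimate
$N+\A_\xi$ uniformly in $\xi$.

Let $\theta=\arg\zeta$. The argument of $\alpha_j^{-2}$ lies between $0$ and $2\theta$, so
$\Rt(e^{-i\theta}\alpha_j^{-2})\ge|\alpha_j|^{-2}\cos\theta$. Since
\[
(\zeta M\Lambda u,u)=\zeta\alpha\sum_j\alpha_j^{-2}\int\big(\vep|E_j|^2+\mu|H_j|^2\big),
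\]
Lemma \ref{lem:large} applies with $N_0=\zeta M\Lambda$. This settles large $\xi$.

For bounded $\xi$ we use $A_j\B=\alpha_j^{-1}\alpha\B^{-1}A_j$. The matrix $\B$ preserves the domain of
$\A_\perp$, and
\[
(N+\A_\xi)\B=\alpha\B^{-1}L(\zeta,\kappa),\qquad\kappa_j=\frac{\sqrt{\rho_j}\,q_j-i\xi_j}{\alpha_j}.
\]
Put $X_j=\Rt\kappa_j$ and $Y_j=\Rt(\kappa_j/\zeta)$. Then $X_j+\rho_jY_j=\sqrt{\rho_j}\,q_j$. If $\rho_j>0$,
the inequality $4\rho_jX_jY_j\le(X_j+\rho_jY_j)^2$ gives $X_jY_j\le q_j^2/4$. If $\rho_j=0$, then $X_j=0$
and the same bound holds. Therefore $c^2\sum X_jY_j<\gamma\le\Rt\zeta$. So $(\zeta,\kappa)$ ranges over a
compact set of admissible pairs, and Lemma \ref{lem:sector} applies.
\end{proof}

\begin{lemma}\label{lem:local}
Let $O=D$ or $O=\Om_2$, and let $\varphi$ be a $\gamma$-weight. For each $x^0\in\R^3$ there are $r,C>0$
such that $\|u\|\le C\|Qu\|$ for all $h>0$, all $\zeta$ with $\Rt\zeta\ge\gamma$, and all $u\in V(O)$ supported in
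$\{|x-x^0|<r\}$.
\end{lemma}

\begin{proof}
First let $O=D$. If all $\rho_j$ vanish at $x^0$, then by \eqref{entry} the matrix $N-\zeta M$ is small near $x^0$,
uniformly in $\zeta$. The estimate follows from $\Rt(Qu,u)=\Rt(Nu,u)$.

If two or three of the $\rho_j$ are positive at $x^0$, then by (A2) the medium coincides near $x^0$ with a
layered or homogeneous model that is invariant in those directions. If exactly one is positive, say
$\rho_1$, we apply the diffeomorphism of (A3) in the variables $(x_2,x_3)$ and use \eqref{pull}. The resulting
model is invariant in $x_1$. If it is layered, a rotation about $e_1$ puts it in standard position and leaves
the frozen matrices $\Lambda$, $\Theta_1$ and $A_1$ unchanged.

In all these cases it suffices to estimate an operator $\widetilde Q=\widetilde N+h\A$ on the domain of a model
medium with coefficients $M_0$. Let $N_0$ and $K_0$ be the matrices $N$ and $K$ formed with $M_0$,
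$\rho_j(x^0_j)$ and $q(x^0)$. By \eqref{pull} and \eqref{high}, on the support of $u$,
\[
\widetilde N=\zeta\widetilde M+\widetilde K+O(|\zeta|^{-1}),\qquad
|\widetilde M-M_0|+|\widetilde K-K_0|\le\omega(r).
\]
Here $\widetilde M$ is real symmetric and $\omega(r)\to0$ as $r\to0$. In particular,
\begin{equation}\label{energy}
\Rt(\widetilde Qu,u)\ge\Rt\zeta\,(\widetilde Mu,u)+(K_0u,u)-C\big(\omega(r)+|\zeta|^{-1}\big)\|u\|^2 .
\end{equation}
This proves the estimate when $\Rt\zeta\ge R_1$, for a sufficiently large constant $R_1$.

Suppose next that $\gamma\le\Rt\zeta\le R_1$ and $|\zeta|\ge R$, where $R\ge2R_1+2$ will be chosen below. Then
$\tau=\It\zeta$ satisfies $|\tau|\ge R/2$, and
\[
\|(iM_0+\tau^{-1}h\A)u\|\le\|\widetilde Qu\|+C\big(\omega(r)+R^{-1}\big)\|u\| .
\]
Apply Lemma \ref{lem:forward} with $a=\sqrt{\rho_j(x^0_j)}$ and $q=q_j(x^0)$ for each $j$ with
$\rho_j(x^0_j)>0$, and add the results. This gives
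\[
(K_0u,u)\ge-\gamma_0(M_0u,u)-3\delta\|u\|^2-3C_\delta\|(iM_0+\tau^{-1}h\A)u\|^2 .
\]
Together with \eqref{energy}, we find for small $r$ that
\[
\|\widetilde Qu\|\|u\|+C'_\delta\|\widetilde Qu\|^2
\ge\Big(\frac{\gamma-\gamma_0}{m}-3\delta-C'_\delta\big(\omega(r)+R^{-1}\big)\Big)\|u\|^2 .
\]
Choose $\delta$ small, and then $R$ large and $r$ small, so that the last factor in parentheses is positive.
The estimate follows in this range.

With $R$ now fixed, $\widetilde N-N_0$ tends to zero on the support of $u$ as $r\to0$, uniformly for
$\Rt\zeta\ge\gamma$ and $|\zeta|\le R$. After decreasing $r$, Lemma \ref{lem:frozen} gives the estimate in this remaining range.

For $O=\Om_2$ only points $x^0\in\pa B_2$ are new. Reflect $u$ across each wall through $x^0$, taking the
tangential part of $E$ and the normal part of $H$ odd, and the other components even. By (A2), the extension
belongs to $V(D)$. Since $q=0$ near the wall, $Q$ commutes with this extension if $\rho_j$ is also reflected
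evenly. The reflected function is continuous, so the preceding argument applies to it.
\end{proof}

\begin{lemma}\label{lem:weighted}
Let $O=D$ or $O=\Om_2$, and let $\varphi$ be a $\gamma$-weight. There are $\sigma_*$ and $C$ such that the following
holds for $\sigma_0\ge\sigma_*$ and $\eta=\gamma\sigma_0$. The operator $P(s):V(O)\to L^2(O)^6$ is invertible
for $\Rt s\ge\eta$, and
\begin{equation}\label{resolvent}
\sigma_0\|e^{\sigma_0\varphi}v\|\le C\|e^{\sigma_0\varphi}P(s)v\|,\qquad v\in V(O).
\end{equation}
If $P(s)\check w=\check F$, then for all $t\ge0$
\begin{equation}\label{timeest}
\|e^{\sigma_0\varphi}w\|_\eta+e^{-\eta t}\|e^{\sigma_0\varphi}w(t)\|\le C\|e^{\sigma_0\varphi}F\|_\eta .
\end{equation}
\end{lemma}

\begin{proof}
The constants $r$ and $C$ of Lemma \ref{lem:local} can be chosen independent of $x^0$. This follows from
compactness and the fact that the coefficients do not depend on $x_j$ in either half-space $\pm x_j>l_j+d$.
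Take a smooth partition of unity $\sum\psi_k^2=1$, independent of $h$, with supports in balls of radius $r$ and
with $\sum|\na\psi_k|^2$ bounded. Since $[Q,\psi_k]=h\sum_j(\pa_j\psi_k)A_j$,
\[
\|u\|^2=\sum_k\|\psi_ku\|^2\le C\|Qu\|^2+Ch^2\|u\|^2 .
\]
For small $h$, this and \eqref{Q} give \eqref{resolvent}.

Thus $P(s)$ is a continuous family of operators that are bounded below on the half-plane $\Rt s\ge\eta$. By
Lemma \ref{lem:wp} it is invertible for large $\Rt s$, and hence on the whole half-plane. The inverse is bounded
and holomorphic. The Paley--Wiener and Plancherel theorems now give
$\sigma_0\|e^{\sigma_0\varphi}w\|_\eta\le C\|e^{\sigma_0\varphi}F\|_\eta$.

Finally, by \eqref{Q} and \eqref{high}, $e^{\sigma_0\varphi}P(s)e^{-\sigma_0\varphi}$ differs from $sM+\A$ by an operator of
norm at most $C\sigma_0$. So $(sM+\A)(e^{\sigma_0\varphi}\check w)=\check F_1$ with
$\|F_1\|_\eta\le C\|e^{\sigma_0\varphi}F\|_\eta$, and \eqref{duhamel} completes the proof.
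\end{proof}

Taking $\varphi=0$ and using causality, we obtain the stability result. The source may be located in the layer.

\begin{theorem}\label{thm:stab}
Assume {\rm(A1)--(A3)}, and let $\sigma=\sigma_0\rho$ as above. For every $\gamma>0$ there are $\sigma_*$ and $C$ such that,
for $\sigma_0\ge\sigma_*$, the solution of \eqref{trunc} satisfies
\[
\|u^p(t)\|_{L^2(\Om_2)}\le Ce^{\gamma\sigma_0t}\|f\|_{L^2(0,t;L^2(\Om_2))}\qquad\text{for all }t>0 .
\]
In particular, the exponential growth rate of the truncated PML is at most $o(\sigma_0)$ as $\sigma_0\to\infty$.
\end{theorem}

\subsection{Exponential convergence of the uniaxial PML method}

We now return to arbitrary absorption profiles and prove the main result.

\begin{theorem}\label{thm:conv}
Assume {\rm(A1)--(A3)}, and let $d,T>0$ and $0<\delta<1$. There is $b_*$, depending only on these numbers, the box and
the medium, with the following property. For every absorption profile with $b\ge b_*$ and every
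$f\in L^2(0,T;L^2(\Om_1)^6)$, the solutions of \eqref{lap} and \eqref{trunc} satisfy
\begin{equation}\label{error}
\max_{0\le t\le T}\|u(t)-u^p(t)\|_{L^2(\Om_1)}
\le\exp\Big(-(1-\delta)\frac{4db}{c^2T}\Big)\|f\|_{L^2(0,T;L^2(\Om_1))} .
\end{equation}
\end{theorem}

\begin{proof}
Extend $f$ by zero, and put $\theta=\delta/5$ and $\gamma=4d^2/(c^2T^2)$. Fix a continuous shape $\rho$ with
$0\le\rho\le1$ and $\int_0^d\rho\ge(1-\theta)d$. By Lemma \ref{lem:match} we may replace the given profile by
$\sigma_0\rho$, where $\sigma_0=b/\int_0^d\rho\ge b/d$.

We first construct the weight. Let
\[
\phi_j(x_j)=\int_0^{x_j}\sqrt{\rho_j},\qquad r(x)=\Big(\sum_j\phi_j(x_j)^2\Big)^{1/2},\qquad
r_*=\int_0^d\sqrt\rho\ \ge(1-\theta)d .
\]
Then $r=0$ on $B_1$ and $r\ge r_*$ outside $B_2$. Choose a smooth function $\Psi$ that vanishes near $0$, equals a
constant $\Psi_*$ on $[r_1,\infty)$ for some $r_1<r_*$, and satisfies
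\[
0\le\Psi'<\frac{2\sqrt\gamma}{c},\qquad \Psi_*\ge(1-2\theta)\frac{2\sqrt\gamma\,d}{c}=(1-2\theta)\gamma T .
\]
The function $\varphi=\Psi(r)$ satisfies \eqref{weight} with $q_j=\Psi'(r)\phi_j/r$. Thus both $\varphi$ and $-\varphi$
are $\gamma$-weights.

Let $\chi\in C_c^1(B_2)$ be a function of $r$ that equals $1$ where $r\le r_1$. Put $w=u^p-\chi u^\infty$. By
Lemma \ref{lem:match}, $w=u^p-u$ in $\Om_1$. Moreover, $\check w\in V(\Om_2)$ and
\[
P(s)\check w=\check F,\qquad F=-\sum_j(\pa_j\chi)A_ju^\infty .
\]
On the support of $F$ we have $\varphi=\Psi_*$, while $\varphi=0$ on $\Om_1$. Apply \eqref{timeest} first to $w$, on $\Om_2$
with the weight $-\varphi$, and then to $u^\infty$, on $D$ with the weight $\varphi$. For large $b$ this gives
\[
e^{-\eta t}\|w(t)\|_{L^2(\Om_1)}\le C\|e^{-\sigma_0\varphi}F\|_\eta
\le Ce^{-2\sigma_0\Psi_*}\|e^{\sigma_0\varphi}u^\infty\|_\eta\le Ce^{-2\sigma_0\Psi_*}\|f\|_\eta ,
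\]
where $\eta=\gamma\sigma_0$. For $t\le T$,
\[
\eta t-2\sigma_0\Psi_*\le-(1-4\theta)\sigma_0\gamma T\le-(1-4\theta)\frac{4db}{c^2T}.
\]
The constant $C$ does not depend on $b$. Since $4\theta<\delta$, it is absorbed for large $b$, and \eqref{error} follows.
\end{proof}

The exponent in \eqref{error} is already attained in an empty waveguide.

\begin{theorem}\label{thm:sharp}
Let $D=\R\times(0,\pi)^2$, $\vep=\mu=c=1$ and $G=0$. Suppose that $T>2d$, $2l_1\ge T+1$ and $l_2,l_3>\pi$.
Let $\mathcal E(b)$ be the supremum of the left side of \eqref{error} over all $f$ of norm one. Then
\[
\lim_{b\to\infty}b^{-1}\log\mathcal E(b)=-4d/T .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:conv}, it suffices to show that $\mathcal E(b)\ge c_\beta e^{-2\beta b}$ for each
$\beta\in(2d/T,1)$, with $c_\beta>0$ independent of $b$. Write $x=x_1$ and $l=l_1$. For an integer $n\ge1$ take
\[
f=\big(j(x,t)\sin(nx_2)\,e_3,\ 0\big),\qquad j=e^{i\tau(t-\beta x)}\psi(x)g(t),\qquad\tau=\frac{n}{\sqrt{1-\beta^2}} .
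\]
Here $\psi\in C_c^\infty(l-1,l)$ and $g\in C_c^\infty(0,T)$ are nonnegative and not identically zero. Complex sources
are harmless, since the equations are real.

The electric field is $v(x,t)\sin(nx_2)e_3$, where $(\kappa^2-\pa_x^2)\check v=s\check j$ and $\kappa=\sqrt{s^2+n^2}$.
Note that $\Rt\kappa\ge\Rt s$ and $\Rt(\kappa/s)\ge0$. By the proof of Lemma \ref{lem:match}, the PML amplitude
$\check v^p$ is obtained on $(-l,l)$ from the Dirichlet problem on $(-\ell,\ell)$ with $\ell=l+d+b/s$, continued
analytically from real $s$. The difference of the two Green's functions is
\[
\frac{e^{-\kappa(2\ell-x-y)}+e^{-\kappa(2\ell+x+y)}-e^{-\kappa(4\ell-x+y)}-e^{-\kappa(4\ell+x-y)}}
{2\kappa\,(1-e^{-4\kappa\ell})}
=\frac{e^{-\kappa(2\ell-x-y)}}{2\kappa}+O\big(|\kappa|^{-1}e^{-T\Rt s}\big)
\]
for $|x|<l$, $l-1<y<l$ and $\Rt s\ge1$. By the Paley--Wiener theorem, the remainder does not contribute for $t<T$.

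Put $s=i\tau+z$ with $\Rt z=1$. As $n\to\infty$, we have $\kappa=i\beta\tau+z/\beta+o(1)$ and $\kappa/s\to\beta$.
Also $|s/\kappa|\le C(1+|z|)$ uniformly in $n$, and $\check g(z)$ decreases rapidly. Dominated convergence in the
inversion integral therefore shows that, for $|x|<l$ and $t<T$,
\[
|v-v^p|(x,t)\to\frac{e^{-2\beta b}}{2\beta}\int g\Big(t-\frac{2l+2d-x-y}{\beta}\Big)\psi(y)\,dy .
\]
Since $2d/\beta<T$, the integral is positive on an open subset of $(-l,l)\times(0,T)$ if the supports of $\psi$ and $g$
are close enough to $l$ and $0$. The norm of $f$ does not depend on $n$ or $b$, so Fatou's lemma gives the lower bound.
\end{proof}

\begin{remark}
Theorem \ref{thm:conv} also covers the frequency-shifted layer $\alpha_j=1+\sigma_j/(s+a)$ with fixed $a\ge0$. In the
variable $s+a$ the shift only adds $-aM$ to $G$, so the theorem applies to $e^{at}u$ and $e^{at}u^p$. An additional real
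stretching, as in \cite{WYZ21}, is a change of variables that replaces $d$ by the stretched thickness.
\end{remark}

\section{Conclusions}\label{sec:concl}

B\'erenger's layer on a box converges exponentially for the time-domain Maxwell equations, at the optimal
rate, in piecewise regular backgrounds with waveguides, conductors and dispersive materials crossing the layer.
Backward waves may make a fixed layer unstable. In these media, however, their growth rate is sublinear in the
absorption, and on a given time interval the attenuation prevails.

The result concerns the limit of strong absorption at fixed $T$. The threshold $b_*$ is obtained by compactness
and is not explicit, and we make no claim about long times at fixed absorption or about discretizations. Natural next
questions are to find how $b_*$ depends on $T$, and to determine the true size of the growth rate in
Theorem \ref{thm:stab} for cross-sections with corners.

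\begin{thebibliography}{99}
\small
\bibitem{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations},
Princeton University Press, 1982.
\bibitem{AGS} M. Averseng, J. Galkowski and E. A. Spence, Cartesian PML truncation for the Helmholtz equation is
exponentially accurate at high frequency, arXiv:2609.11343.
\bibitem{BW} G. Bao and H. Wu, Convergence analysis of the perfectly matched layer problems for time-harmonic
Maxwell's equations, \emph{SIAM J. Numer. Anal.} 43 (2005), 2121--2143.
\bibitem{BFJ} E. B\'ecache, S. Fauqueux and P. Joly, Stability of perfectly matched layers, group velocities and
anisotropic waves, \emph{J. Comput. Phys.} 188 (2003), 399--433.
\bibitem{BJ} E. B\'ecache and P. Joly, On the analysis of B\'erenger's perfectly matched layers for Maxwell's
equations, \emph{ESAIM: M2AN} 36 (2002), 87--119.
\bibitem{BJK} E. B\'ecache, P. Joly and M. Kachanovska, Stable perfectly matched layers for a cold plasma in a strong
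background magnetic field, \emph{J. Comput. Phys.} 341 (2017), 76--101.
\bibitem{BJV} E. B\'ecache, P. Joly and V. Vinoles, On the analysis of perfectly matched layers for a class of
dispersive media and application to negative index metamaterials, \emph{Math. Comp.} 87 (2018), 2775--2810.
\bibitem{BK} E. B\'ecache and M. Kachanovska, Stability and convergence analysis of time-domain perfectly matched
layers for the wave equation in waveguides, \emph{SIAM J. Numer. Anal.} 59 (2021), 2004--2039.
\bibitem{BKW} E. B\'ecache, M. Kachanovska and M. Wess, Convergence analysis of time-domain PMLs for 2D
electromagnetic wave propagation in dispersive waveguides, \emph{ESAIM: M2AN} 57 (2023), 2451--2491.
\bibitem{Ber} J.-P. B\'erenger, A perfectly matched layer for the absorption of electromagnetic waves,
\emph{J. Comput. Phys.} 114 (1994), 185--200.
\bibitem{BP} J. H. Bramble and J. E. Pasciak, Analysis of a Cartesian PML approximation to the three dimensional
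electromagnetic wave scattering problem, \emph{Int. J. Numer. Anal. Model.} 9 (2012), 543--561.
\bibitem{BV} K. Bryan and M. S. Vogelius, Perfectly matched layers in time domain. A simple two-dimensional error
analysis, arXiv:2503.06656.
\bibitem{CLW} Y. Chen, P. Li and X. Wang, Analysis of the time-domain PML problem for Maxwell's equations in a
waveguide, arXiv:2009.09337.
\bibitem{ChW} Z. Chen and X. Wu, Long-time stability and convergence of the uniaxial perfectly matched layer method
for time-domain acoustic scattering problems, \emph{SIAM J. Numer. Anal.} 50 (2012), 2632--2655.
\bibitem{CZ} Z. Chen and W. Zheng, PML method for electromagnetic scattering problem in a two-layer medium,
\emph{SIAM J. Numer. Anal.} 55 (2017), 2050--2084.
\bibitem{CW} W. C. Chew and W. H. Weedon, A 3D perfectly matched medium from modified Maxwell's equations with
stretched coordinates, \emph{Microw. Opt. Technol. Lett.} 7 (1994), 599--604.
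\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger Operators}, Springer, 1987.
\bibitem{DJ} J. Diaz and P. Joly, A time domain analysis of PML models in acoustics,
\emph{Comput. Methods Appl. Mech. Engrg.} 195 (2006), 3820--3853.
\bibitem{Ged} S. D. Gedney, An anisotropic perfectly matched layer-absorbing medium for the truncation of FDTD
lattices, \emph{IEEE Trans. Antennas Propag.} 44 (1996), 1630--1639.
\bibitem{GGK} I. Gohberg, S. Goldberg and M. A. Kaashoek, \emph{Classes of Linear Operators, Vol.~I}, Birkh\"auser, 1990.
\bibitem{HR} L. Halpern and J. Rauch, Stability of perfectly matched layers for Maxwell's equations in rectangular
solids, HAL preprint hal-04049577.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{Loh} P.-R. Loh, A. F. Oskooi, M. Ibanescu, M. Skorobogatiy and S. G. Johnson, Fundamental relation between
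phase and group velocity, and application to the failure of perfectly matched layers in backward-wave structures,
\emph{Phys. Rev. E} 79 (2009), 065601.
\bibitem{Pic} R. Picard, An elementary proof for a compact imbedding result in generalized electromagnetic theory,
\emph{Math. Z.} 187 (1984), 151--164.
\bibitem{Weck} N. Weck, Maxwell's boundary value problem on Riemannian manifolds with nonsmooth boundaries,
\emph{J. Math. Anal. Appl.} 46 (1974), 410--437.
\bibitem{WYZ20} C. Wei, J. Yang and B. Zhang, Convergence analysis of the PML method for time-domain electromagnetic
scattering problems, \emph{SIAM J. Numer. Anal.} 58 (2020), 1918--1940.
\bibitem{WYZ21} C. Wei, J. Yang and B. Zhang, Convergence of the uniaxial PML method for time-domain electromagnetic
scattering problems, arXiv preprint, February 2021.
\end{thebibliography}

\end{document}
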